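# A short proof of the bounded subsolution theorem for complex Monge–Ampère flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang proved that the pluripotential Cauchy–Dirichlet problem for $dt\wedge(dd^cu)^n=e^{\partial_tu+F(t,z,u)}\,dt\wedge d\mu$ is solvable when $\mu$ is dominated by the Monge–Ampère measure of a bounded plurisubharmonic function with zero boundary values. We deduce this directly from Kołodziej's elliptic subsolution theorem by a Perron argument. The proof uses no earlier parabolic result, no regularization of $\mu$, no convergence in capacity and no second-order estimate. It also removes the semi-convexity hypothesis on $F$ and both weighted derivative bounds on the boundary data.

## 1. Introduction

Let $\Omega\Subset\mathbb C^n$ be a strictly pseudoconvex domain, let $0<T<\infty$, and put $\Omega_T=(0,T)\times\Omega$. We write $v_t=v(t,\cdot)$, $\dot v=\partial_tv$ and $\mathrm{MA}(w)=(dd^cw)^n$.

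A function is *Lipschitz in time* if it is Lipschitz in $t$ on each compact subinterval of $(0,T)$, uniformly in the space variable. Let $\mathcal P$ be the set of bounded functions on $\Omega_T$ that are Lipschitz in time and plurisubharmonic (psh) in $z$. This is the class $\mathcal P(\Omega_T)\cap L^\infty(\Omega_T)$ of [GLZ, Ka1].

We make the following assumptions.

* **(H1)** $\mu$ is a positive Borel measure on $\Omega$, and $\mu\le \mathrm{MA}(\varphi)$ for some bounded psh function $\varphi$ with $\lim_{z\to\partial\Omega}\varphi(z)=0$.
* **(H2)** $h$ is a function on $([0,T)\times\partial\Omega)\cup(\{0\}\times\Omega)$ with $M_h:=\sup|h|<\infty$. On $[0,T)\times\partial\Omega$ it is continuous and Lipschitz in time. The function $h_0=h(0,\cdot)$ is psh in $\Omega$, and $h_0(z)\to h(0,\zeta)$ as $z\to\zeta\in\partial\Omega$.
* **(H3)** $F(t,z,r)$ is continuous on $[0,T)\times\Omega\times\mathbb R$ and nondecreasing in $r$, with $M_F:=\sup F(\cdot,\cdot,M_h)<\infty$. It is Lipschitz in $(t,r)$ on compact subsets of $(0,T)\times\mathbb R$, uniformly in $z$.

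**Theorem.** *Under (H1)–(H3) there is $U\in\mathcal P$ such that*

$$dt\wedge(dd^cU)^n=e^{\dot U+F(t,z,U)}\,dt\wedge d\mu\quad\text{in }\Omega_T,\tag{1}$$

$$\lim_{(t,z)\to(\tau,\zeta)}U(t,z)=h(\tau,\zeta)\quad\text{for all }(\tau,\zeta)\in[0,T)\times\partial\Omega,\tag{2}$$

$$\lim_{t\to0^+}\int_E|U_t-h_0|\,d\mu=0\quad\text{for every Borel set }E\subset\Omega\text{ with }\mu(E)<\infty.\tag{3}$$

**The initial condition.** By (3), $U_t\to h_0$ in $L^1(\Omega,\mu)$ if $\mu(\Omega)<\infty$, and in $L^1_{\rm loc}(\Omega,\mu)$ in all cases. The statement of [Ka1, Theorem 1.1] says $L^1(\Omega,\mu)$ without assuming finite mass, but the proof there works on relatively compact subsets.

For infinite mass the local reading is necessary. In the unit disc take $\varphi=-(1-|z|^2)^{1/2}$, $\mu=dd^c\varphi$ and $h(t,z)=t$. These data satisfy the hypotheses of [Ka1], and $\mu$ has infinite mass near the circle. Any $U$ satisfying (2) has $U_t\ge t/2$ near the circle, so $\int_\Omega|U_t-h_0|\,d\mu=\infty$ for every $t>0$.

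### Previous results

Guedj, Lu and Zeriahi [GLZ] solved the problem for $\mu=g\,dV$ with $g\in L^p$, $p>1$, and $g>0$ a.e. They assumed in addition that

$$F\text{ is locally uniformly semi-convex in }(t,r),\qquad t|\partial_th|\le C,\qquad t^2\partial_t^2h\le C.\tag{$*$}$$

Their proof goes through semi-concavity in time of the Perron envelope, $C^{1,1}$ regularity in the ball, approximation and balayage.

Kang [Ka1, Theorem 1.1] proved the Theorem under the extra hypothesis $(*)$. His proof uses the existence theorem, the time estimates and the comparison principle of [GLZ], together with Kołodziej's subsolution theorem [Ko]. It approximates $\mu$ in three stages. To pass to the limit it uses theorems on convergence in capacity and a convergence lemma for $e^{\dot u_j}$ against varying measures, which rests on semi-concavity.

Later papers treat uniqueness among semi-concave solutions [Ka2], compact Kähler manifolds [Ka3], and Hessian flows with $L^p$ densities [S]. They also rely on semi-concavity. I know of no proof of Kang's theorem other than the original one.

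### What is new

The proof below obtains Kang's theorem from basic Bedford–Taylor theory and Kołodziej's theorem alone, and it does not need $(*)$. The remaining Lipschitz hypothesis on $h$ is necessary, since it follows from (2) and $U\in\mathcal P$. As in [Ka1, Theorem 1.1], the assertion is existence; we do not claim uniqueness or semi-concavity.

The main new argument is Step 4. At a fixed time we solve an *elliptic* Dirichlet problem and subtract a steep parabola in $t$. The result is a subsolution wherever it exceeds the Perron envelope, and this forces the envelope to satisfy the equation. Only the almost everywhere existence of $\dot U$ is needed.

Steps 1–3 adapt ideas of [GLZ] and are proved in full. These ideas are the envelope, the barrier at $t=0$, the rescaling of time, and the mass bound that gives the initial condition. We localize the rescaling, which is why no bound on $t|\partial_th|$ is needed. Contradicting maximality with a bump is the classical device of Perron's method, used for viscosity solutions by Ishii [I].

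## 2. Preliminaries

We use the following standard facts about bounded psh functions on $\Omega$; see [BT2] and [GZ].

* **(E1)** $\mathrm{MA}(w)$ does not charge pluripolar sets, and $\mathrm{MA}(w)(K)\le C_K\|w\|_\infty^n$ for compact $K\subset\Omega$. If $w_j\to w$ uniformly, or $w_j$ increases to $w$ Lebesgue-a.e., then $\mathrm{MA}(w_j)\to\mathrm{MA}(w)$ weakly.
* **(E2)** For a uniformly bounded family of psh functions, the upper semicontinuous regularization $(\sup w_\alpha)^*$ is psh and equals $\sup w_\alpha$ outside a pluripolar set. Some countable subfamily has the same regularized supremum.
* **(E3)** $\mathrm{MA}(\max(v,w))\ge \mathbf 1_{\{v\ge w\}}\mathrm{MA}(v)+\mathbf 1_{\{v<w\}}\mathrm{MA}(w)$.
* **(E4)** If $\mathrm{MA}(w)\le\mathrm{MA}(v)$ and $\liminf_{z\to\partial\Omega}(w-v)\ge0$, then $w\ge v$.

Kołodziej's theorem [Ko, Theorem A] says the following. Let $\nu$ be a positive measure and $f\in C(\partial\Omega)$. If some bounded psh function $w$ with boundary values $f$ satisfies $\mathrm{MA}(w)\ge\nu$, then some bounded psh function with boundary values $f$ has Monge–Ampère measure equal to $\nu$. Every such $f$ has a continuous psh extension [BT1], to which we may add $C^{1/n}\varphi$. Hence:

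* **(K)** If $0\le\nu\le C\mu$ and $f\in C(\partial\Omega)$, there is a bounded psh function $w$ with $\mathrm{MA}(w)=\nu$ and $\lim_{z\to\zeta}w(z)=f(\zeta)$ for all $\zeta\in\partial\Omega$.

By (H1) and (E1), $\mu$ is locally finite and does not charge pluripolar sets.

Let $v\in\mathcal P$. It is a Borel function, and by Fubini's theorem $\dot v$ exists $dt\otimes\mu$-a.e. Put

$$G[v]=\dot v+F(t,z,v).$$

By definition, $dt\wedge(dd^cv)^n$ is the integral in $t$ of the weakly continuous family $\mathrm{MA}(v_t)$. The inequality $dt\wedge(dd^cv)^n\ge e^{G[v]}dt\wedge d\mu$ is equivalent to condition (a) below. To see this, test against products $\alpha(t)\chi(z)\ge0$, with $\chi$ in a countable dense set of test functions.

**Definition.** Let $\mathcal S$ be the set of $v\in\mathcal P$ such that

* **(a)** $\mathrm{MA}(v_t)\ge e^{G[v](t,\cdot)}\mu$ for a.e. $t$;
* **(b)** $\limsup_{z\to\zeta}v(t,z)\le h(t,\zeta)$ for all $t\in(0,T)$ and $\zeta\in\partial\Omega$;
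* **(c)** $(v_t-h_0)^+\to0$ in $L^1_{\rm loc}(\Omega,\mu)$ as $t\to0$.

**Gluing lemma.** *Let $v\in\mathcal S$.*

1. *If $B\in\mathcal S$, then $\max(v,B)\in\mathcal S$.*
2. *Let $I\subset(0,T)$ be a compact interval. Let $B$ be bounded on $I\times\Omega$, psh in $z$ and uniformly Lipschitz in $t$, with $B\le v$ at the endpoints of $I$. Suppose that $B$ satisfies (b) for $t\in I$ and satisfies (a) on the set $\{B>v\}$. Then $\max(v,B)$, extended by $v$ for $t\notin I$, belongs to $\mathcal S$.*

*Proof.* Let $V$ be the maximum. Only (a) needs checking. Consider a point where $v$, $B$ and $V$ are differentiable in $t$. If $v\ge B$ there, then the nonnegative function $V-v$ vanishes there, so $\dot V=\dot v$ and $G[V]=G[v]$. If $v<B$, then $G[V]=G[B]$. Now apply (E3) on almost every slice. ∎

## 3. Proof of the Theorem

We show that the solution is the envelope

$$U_t=\Big(\sup_{v\in\mathcal S}v_t\Big)^*,$$

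where the regularization is taken in $z$.

### Step 1. Barriers and the lateral condition

Let $H_t$ be the harmonic extension of $h(t,\cdot)|_{\partial\Omega}$. By the maximum principle, $H$ is continuous on $[0,T)\times\overline\Omega$ and every $v\in\mathcal S$ satisfies $v\le H\le M_h$. Hence $U\le H$.

Given $\tau\in(0,T)$, use (H2) to choose $A\ge 2M_h/\tau$ with $h(\tau,\zeta)-A|t-\tau|\le h(t,\zeta)$ on $[0,T)\times\partial\Omega$. By (K), solve $\mathrm{MA}(\psi)=e^{A+M_F}\mu$ with boundary values $h(\tau,\cdot)$. Then

$$v=\psi-A|t-\tau|\tag{4}$$

belongs to $\mathcal S$. Indeed, $v\le M_h$ gives $G[v]\le A+M_F$, and hence (a). Condition (b) holds by the choice of $A$, and (c) holds because $v_t-h_0\le At$ for $t<\tau$.

Given $\varepsilon>0$, choose $A\ge\max(0,\,n-n\log T+M_F)$ with $h(0,\zeta)-\varepsilon-At\le h(t,\zeta)$ on $[0,T)\times\partial\Omega$. This is possible because $h$ is bounded and continuous there. Then

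$$v=h_0-\varepsilon+t\varphi+nt\log(t/T)-At\tag{5}$$

belongs to $\mathcal S$. Indeed, $\varphi\le0$ gives $v\le h_0-\varepsilon-At$, and hence (b) and (c). For (a), note that $G[v]\le n\log t$ and $\mathrm{MA}(v_t)\ge t^n\mu$.

The bound $U\le H$ and the barriers (4) give (2) for $\tau>0$. The same bound and the barriers (5) give (2) for $\tau=0$. The barriers (5) also give

$$\liminf_{t\to0}\ \inf_\Omega\,(U_t-h_0)\ge0.\tag{6}$$

Fix $\underline v\in\mathcal S$ and let $\mathcal S_0=\{v\in\mathcal S:v\ge\underline v\}$. By the gluing lemma, $\mathcal S_0$ is stable under maxima and has the same supremum as $\mathcal S$. There is a constant $M$ with $|U|\le M$ and $|v|\le M$ for all $v\in\mathcal S_0$.

### Step 2. $U$ is Lipschitz in time

Let $J\subset(0,T)$ be a compact interval, and choose $b\in C_c^\infty((0,T))$ equal to $1$ near $J$. For small $|s|$, the map $\theta(t)=t+sb(t)$ is an increasing diffeomorphism of $(0,T)$, equal to the identity outside a fixed compact interval. By (H2) and (H3), there is a constant $C$ such that

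$$M\Big|\frac1{\theta'}-1\Big|,\quad \frac{M|\theta''|}{\theta'^2},\quad n|\log\theta'|,\quad |h(\theta,\zeta)-h(t,\zeta)|,\quad |F(\theta,z,r)-F(t,z,r)|$$

are all at most $\sigma:=C|s|$, for all $t,\zeta,z$ and $|r|\le M$. For $v\in\mathcal S_0$ put

$$\tilde v(t,z)=\frac{v(\theta(t),z)}{\theta'(t)}-3\sigma(1+t).$$

Then $\tilde v(t,z)\le v(\theta(t),z)-\sigma$, so $\tilde v$ satisfies (b) and (c). Since $F$ is nondecreasing in $r$,

$$G[\tilde v](t,z)\le\big(\dot v(\theta,z)+\sigma-3\sigma\big)+\big(F(\theta,z,v(\theta,z))+\sigma\big)=G[v](\theta,z)-\sigma .$$

Also $\mathrm{MA}(\tilde v_t)=\theta'(t)^{-n}\mathrm{MA}(v_{\theta(t)})\ge e^{-\sigma}\mathrm{MA}(v_{\theta(t)})$, so $\tilde v$ satisfies (a).

Thus $\tilde v\le U$. For $t\in J$ this gives $v_{t+s}\le U_t+3C(1+T)|s|$. Taking the supremum over $v$ and regularizing, we get

$$U_{t+s}\le U_t+3C(1+T)|s|$$

for $t\in J$ and all small $s$ of either sign. Hence $U\in\mathcal P$.

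### Step 3. $U$ belongs to $\mathcal S$ and satisfies the initial condition

By (E2) and stability under maxima, $\int_\Omega U_t\,dV=\sup_{v\in\mathcal S_0}\int_\Omega v_t\,dV$ for each $t$. The integrals on the right are continuous in $t$. By Lindelöf's theorem, one countable subfamily therefore gives the supremum for all $t$.

Taking finite maxima, we obtain an increasing sequence $v^j\in\mathcal S_0$ such that, for every $t$, $v^j_t\uparrow U_t$ Lebesgue-a.e. By (E2) the convergence holds outside a pluripolar set, and hence $\mu$-a.e. By (E1), $\mathrm{MA}(v^j_t)\to\mathrm{MA}(U_t)$ weakly, with locally uniformly bounded masses.

*Condition (a).* We use the identity $e^x=\sup_{a\in\mathbb Q}e^a(1-a+x)$. For $a\in\mathbb Q$ and $0\le\chi\in C_c^\infty(\Omega_T)$, condition (a) for $v^j$ and an integration by parts in $t$ give

$$\int\chi\,dt\wedge(dd^cv^j)^n\ge e^a\iint\Big[\chi\,\big(1-a+F(t,z,v^j)\big)-\dot\chi\,v^j\Big]\,dt\,d\mu .$$

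By dominated convergence the same inequality holds for $U$. By Step 2 we may integrate by parts again, which gives

$$dt\wedge(dd^cU)^n\ge e^a(1-a+G[U])\,dt\wedge d\mu .$$

So the absolutely continuous part of the left side, with respect to $dt\otimes\mu$, has density at least $e^a(1-a+G[U])$ a.e. Taking the supremum over $a\in\mathbb Q$ proves (a).

*Condition (c).* Let $K\subset\Omega$ be compact. The function $F$ is bounded on $[0,T/2]\times K\times[-M,M]$. So (a) and (E1) give a constant $C$, independent of $j$, with

$$\int_K(\dot v^j_t)^+\,d\mu\le\int_Ke^{\dot v^j_t}\,d\mu\le C\quad\text{for a.e. }t<T/2 .$$

Integrating in time and using (c) for $v^j$, we get $\int_K(v^j_t-h_0)^+d\mu\le Ct$ for $t<T/2$. Letting $j\to\infty$ proves (c) for $U$.

Condition (b) follows from (2), so $U\in\mathcal S$. By (c) and (6), $U_t\to h_0$ in $L^1_{\rm loc}(\Omega,\mu)$. Since $U-h_0$ is bounded, (3) follows.

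### Step 4. $U$ solves the equation

For almost every $t_0$, the derivative $\dot U(t_0,\cdot)$ exists $\mu$-a.e. and the inequality in (a) holds at $t_0$. Fix such a $t_0$ and put

$$u=U_{t_0},\qquad g(z)=\limsup_{s\to0}\frac{U(t_0+s,z)-u(z)}s,\qquad \nu=e^{g+F(t_0,\cdot,u)}\mu .$$

We know that $\mathrm{MA}(u)\ge\nu$. To prove (1), it suffices to show that $\mathrm{MA}(u)=\nu$.

Choose $\delta_0\in(0,1)$ with $[t_0-\delta_0,t_0+\delta_0]\subset(0,T)$. On this interval, let $L\ge1$ be a Lipschitz constant for $U$ and $h$ in $t$, and for $F$ in each of $t$ and $r$ when $|r|\le M+1$. Then $|g|\le L$. For $0<\delta\le\delta_0$ define

$$\omega_\delta(z)=\sup_{0<|s|\le\delta}\Big|\frac{U(t_0+s,z)-u(z)}s-g(z)\Big|,\qquad \gamma_\delta=4\sqrt{L(\delta+\omega_\delta)}+3L^2\delta .$$

The functions $g,\omega_\delta,\gamma_\delta$ are bounded, and they are Borel because rational $s$ suffice in their definitions. As $\delta\downarrow0$, $\gamma_\delta$ decreases, and its limit is $0$ $\mu$-a.e.

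By (K), there is a bounded psh function $w_\delta$ with boundary values $h(t_0,\cdot)$ and

$$\mathrm{MA}(w_\delta)=e^{\gamma_\delta}\nu .$$

**Claim.** $w_\delta\le u+2L\delta$.

*Proof.* For $|s|\le\delta$ and $z\in\Omega$ set

$$B(t_0+s,z)=w_\delta(z)-\frac{2Ls^2}{\delta}-c,$$

where the constant $c$ is chosen so that $\sup(B-U)=\delta^2$ on $[t_0-\delta,t_0+\delta]\times\Omega$.

Fix $z$ and write $D(s)=(B-U)(t_0+s,z)$. At the endpoints,

$$D(\pm\delta)\le D(0)-2L\delta+L\delta\le\delta^2-L\delta<0.\tag{7}$$

We next show that $B$ satisfies (a) on $\{B>U\}$. Let $q(s)=2Ls^2/\delta+g(z)s$. By the definition of $\omega_\delta$,

$$|D(s)-D(0)+q(s)|\le\delta\,\omega_\delta(z)\qquad(|s|\le\delta).$$

The parabola $q$ has its minimum at $s_*=-g(z)\delta/(4L)\in[-\delta,\delta]$. Suppose that $D(s)>0$. Then $D(s_*)-D(s)\le\delta^2$, and therefore

$$\frac{\delta}{8L}\,q'(s)^2=q(s)-q(s_*)\le\delta^2+2\delta\,\omega_\delta(z).$$

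At the point $(t_0+s,z)$ we thus have

$$\dot B=g(z)-q'(s)\le g(z)+4\sqrt{L(\delta+\omega_\delta(z))}.$$

At the same point $U<B\le U+\delta^2$, so $|B|\le M+1$ and $|B-u(z)|\le2L\delta$. It follows that

$$F(t_0+s,z,B)\le F(t_0,z,u(z))+3L^2\delta .$$

Adding the last two estimates gives $G[B]\le g+F(t_0,\cdot,u)+\gamma_\delta$ on $\{B>U\}$. Since $\mathrm{MA}(B_t)=e^{\gamma_\delta}\nu$, the function $B$ satisfies (a) on that set.

Suppose that $c\ge L\delta$. Then $B$ also satisfies (b), because $h(t_0,\zeta)-L\delta\le h(t_0+s,\zeta)$. By (7), Step 3 and the gluing lemma, $\max(U,B)$ extends to an element of $\mathcal S$. Hence $B\le U$, which contradicts $\sup(B-U)=\delta^2$.

So $c<L\delta$, and $w_\delta=B_{t_0}+c\le u+\delta^2+L\delta\le u+2L\delta$. This proves the claim.

Now let $\delta\downarrow0$ along a sequence. The measures $e^{\gamma_\delta}\nu$ decrease to $\nu$, so the functions $w_\delta$ increase by (E4). Let $w=(\lim w_\delta)^*$. The claim gives $w_{\delta_0}\le w\le u$, so $w$ and $u$ have the same boundary values $h(t_0,\cdot)$. By (E1),

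$$\mathrm{MA}(w)=\nu\le\mathrm{MA}(u),$$

and (E4) gives $w\ge u$. Thus $u=w$ and $\mathrm{MA}(u)=\nu$. This proves (1) and completes the proof of the Theorem. ∎
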